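# Higher integrability for Trudinger's equation without intrinsic cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the reverse Hölder inequality of Saari and Schwarzacher for the gradient of solutions to Trudinger's equation. We test the equation with a Lipschitz truncation defined on each time slice by a convex minimization problem. For this truncation the term containing the time derivative is exactly zero, so no intrinsic geometry is needed. The same argument proves the inequality for systems and for all $1<p<\infty$.

## 1. Introduction

### The theorem

Write $\beta(s)=|s|^{p-2}s$, $p'=p/(p-1)$ and
$$Q_R=(t_0-R^p/2,\ t_0+R^p/2)\times B_R(x_0)\subset\mathbb R\times\mathbb R^n .$$
The mean of $f$ over a set $E$ is $\langle f\rangle_E$, and $\nabla$ is the spatial gradient.

We call $u$ a *solution* in $Q_{2R}$ if $u,\nabla u\in L^p(Q_{2R})$ and there is a measurable vector field $F$ such that
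$$F\cdot\nabla u\ge\Lambda^{-1}|\nabla u|^p,\qquad |F|\le\Lambda|\nabla u|^{p-1},\tag{1}$$
$$\iint F\cdot\nabla\varphi=\iint\beta(u)\,\partial_t\varphi\qquad\text{for all }\varphi\in C_c^\infty(Q_{2R}).\tag{2}$$
With $F=A(t,x,u,\nabla u)$, this includes the solutions of $\partial_t u^{p-1}=\operatorname{div}A(t,x,u,\nabla u)$ considered in [SS]. By mollification, (2) also holds for Lipschitz $\varphi$ with compact support in $Q_{2R}$.

**Theorem 1.** *Let $n\ge1$, $p\ge2$ and $\Lambda\ge1$. There are $C,\varepsilon>0$, depending only on $n,p,\Lambda$, such that every solution in $Q_{2R}$ satisfies*
$$\big\langle|\nabla u|^{p(1+\varepsilon)}\big\rangle_{Q_R}\le C\,\Big\langle\frac{|u|^p}{(2R)^p}+|\nabla u|^p\Big\rangle_{Q_{2R}}^{\varepsilon}\,\big\langle|\nabla u|^p\big\rangle_{Q_{2R}}.\tag{3}$$

For $u\ge0$ this is the main theorem of Saari and Schwarzacher [SS, Theorem 1.1]. We do not need the sign condition.

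### Previous results

The case $p=2$ goes back to Giaquinta and Struwe [GS]. Kinnunen and Lewis [KL1] treated the parabolic $p$-Laplacian by means of intrinsic cylinders, whose shape depends on the solution. Bögelein, Duzaar, Kinnunen and Scheven [BDKS] proved higher integrability for systems of Trudinger type in the range
$$\max\Big\{1,\frac{2n}{n+2}\Big\}<p<\frac{2n}{(n-2)_+}.$$
Saari and Schwarzacher removed the upper bound for non-negative scalar solutions. Removing it for systems is stated as an open problem in [SS], and again by Moring, Schätzler and Scheven [MSS].

The proof in [SS] is the only one I know that covers all $p\ge2$. It uses:

- a supremum estimate from Moser iteration, transferred to intrinsic cylinders;
- the construction of a differentiation basis of such cylinders;
- a Vitali covering theorem and a stopping-time argument for this basis;
- the intrinsic reverse Hölder inequality and the concluding argument of [BDKS].

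### What is new

Our proof uses none of these ingredients, and no regularity theorem for parabolic equations. It rests on one observation. Let $w$ be a localized version of $u$, and for each $t$ let $v(t)$ minimize
$$\int\Big(\frac1p|v|^p-\beta(w(t))\,v\Big)\,dx$$
over a fixed class of Lipschitz functions. Time translates of $v$ are competitors, and this forces $\iint\partial_t\beta(w)\,v=0$ in the sense of duality (Lemma 2). An explicit competitor shows that $v=w$ outside a level set of the *spatial* maximal function (Lemma 1). Testing with $w-v$ then gives Gehring's level-set inequality, just as for an elliptic equation.

Sections 2–4 contain the whole proof of Theorem 1. Section 5, which is not needed for it, changes the competitor and proves the following extension.

**Theorem 2.** *Inequality (3) holds for $\mathbb R^m$-valued solutions and all $1<p<\infty$, with $C,\varepsilon$ depending only on $n,m,p,\Lambda$.*

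For systems without source term, this removes both restrictions of [BDKS] and answers the question in [SS]. Li [Li] has recently studied subcritical doubly nonlinear systems; I have not been able to compare the exact range of that paper with Theorem 2.

Several ideas used here are classical. Lipschitz truncation on level sets of the maximal function goes back to Acerbi and Fusco [AF], and Lewis [Le] used it to prove self-improvement for elliptic systems. The parabolic truncations of [KL2, DSSV] are built from space-time Whitney coverings, which we replace by minimization. Handling $\partial_t\beta(u)$ by convexity and time differences is in the spirit of Alt and Luckhaus [AL]. The integration over levels is Gehring's [Ge].

### Standard facts

Constants $c,C>0$ depend only on $n,p,\Lambda$, and $\simeq$ means comparability up to such constants. Let $M$ be the centered Hardy–Littlewood maximal operator on $\mathbb R^n$. It always acts in $x$ only. We use three textbook facts.

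First, for $f\ge0$ and $s>0$, the weak $(1,1)$ inequality applied to $f1_{\{f>s\}}$ gives
$$|\{Mf>2s\}|\le\frac Cs\int_{\{f>s\}}f.\tag{4}$$

Second, let $w\in W^{1,p}(\mathbb R^n)$ and $1\le q\le p$. For almost every $x$,
$$\big\langle|w-w(x)|^q\big\rangle_{B_\rho(x)}\le\rho^q\,M(|\nabla w|^q)(x)\qquad\text{for all }\rho>0.\tag{5}$$
To see this, average the inequality $|w(x+y)-w(x)|^q\le|y|^q\int_0^1|\nabla w(x+sy)|^q\,ds$ over $|y|<\rho$.

Third, let $B=B_{3/2}$ and $0\le\sigma\le1/n$. Hölder's inequality and the Sobolev–Poincaré inequality give, for $f\in W^{1,p}(B)$ and $f_0=f-\langle f\rangle_B$,
$$\int_B|f_0|^{p+\sigma}\le\|f_0\|_{L^p(B)}^\sigma\,\|f_0\|_{L^{p^2/(p-\sigma)}(B)}^p\le C\,\|f\|_{L^p(B)}^\sigma\int_B|\nabla f|^p.\tag{6}$$

In Sections 2–4 we take $p\ge2$ and put $q=p-1$.

## 2. Lipschitz truncation by minimization

Fix a ball $B\subset\mathbb R^n$ and let $d(x)=\operatorname{dist}(x,\mathbb R^n\setminus B)$. For $\mu>0$, let $K_\mu$ be the set of Lipschitz functions $\phi$ on $\mathbb R^n$ that vanish outside $B$ and satisfy $|\nabla\phi|\le\mu$. This set is convex and compact in the uniform norm, and its elements satisfy $|\phi|\le\mu d$.

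Consider the Bregman distance
$$b(a,s)=\frac1p|s|^p-\beta(a)s+\frac1{p'}|a|^p.$$
It is non-negative, strictly convex in $s$, and zero at $s=a$. For $w\in L^p(\mathbb R^n)$ define
$$P_\mu w=\text{the unique minimizer of }\ \phi\mapsto\int b(w,\phi)\,dx\ \text{ on }K_\mu.$$
If $w_j\to w$ in $L^p$, every uniform limit point of $P_\mu w_j$ is a minimizer for $w$. Hence $P_\mu:L^p\to K_\mu$ is continuous.

Let $v=P_\mu w$. Differentiating $\int b(w,v-s\psi)$ at $s=0^+$ gives
$$\int\beta(v)\,\psi\le\int\beta(w)\,\psi\qquad\text{whenever }v-\psi\in K_\mu.\tag{7}$$

**Lemma 1.** *There is $\delta=\delta(n,p)\in(0,\frac15]$ with the following property. If $w\in W^{1,p}(\mathbb R^n)$, then $P_\mu w(x)=w(x)$ at almost every $x$ for which*
$$|w(x)|\le\delta\mu\,d(x)\qquad\text{and}\qquad M(|\nabla w|^q)(x)\le(\delta\mu)^q.$$

*Proof.* Take such a point at which (5) holds. By translation and homogeneity we may assume $x=0$ and $\mu=1$. With $a=w(0)$ we then have
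$$|a|\le\delta\,d(0),\qquad\big\langle|w-a|^q\big\rangle_{B_\rho}\le(\delta\rho)^q\quad\text{for all }\rho>0.\tag{8}$$
Let $v=P_1w$ and suppose that $v(0)\ne a$. Replacing $w$ by $-w$ if necessary, we may assume $v(0)>a$.

The set $\{y:v(y)-a\ge|y|/2\}$ is compact and contains a neighbourhood of $0$. Let $y_0$ be a point of this set of largest norm, and let $r=|y_0|>0$. Put
$$\kappa(y)=a+\max\{r/4,\ |y|-r\},\qquad\psi=(v-\kappa)_+.$$
The function $\kappa$ is $1$-Lipschitz and $\kappa(y)\ge a+|y|/5$. By (8), $\kappa\ge0$ outside $B$. Therefore $v-\psi=\min\{v,\kappa\}\in K_1$, and (7) applies.

The function $\psi$ is $2$-Lipschitz and has three further properties.

- It vanishes for $|y|\ge2r$, because there $v-a<|y|/2\le|y|-r$. In particular $\psi\le4r$.
- It satisfies $\psi(y_0)\ge r/4$. In particular $\int\psi\ge c\,r^{n+1}$.
- Wherever $\psi>0$, we have $v>a+r/4$.

Subtracting $\int\beta(a)\psi$ from both sides of (7), we obtain
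$$c\,r^{n+1}\big(\beta(a+r/4)-\beta(a)\big)\le\int\big(\beta(v)-\beta(a)\big)\psi\le4r\int_{B_{2r}}|\beta(w)-\beta(a)|.$$
Since $p\ge2$, we have $|\beta(a+s)-\beta(a)|\simeq|a|^{p-2}|s|+|s|^{p-1}$. Together with (8) and Hölder's inequality, this gives
$$|a|^{p-2}r+r^{p-1}\le C\big\langle|a|^{p-2}|w-a|+|w-a|^{p-1}\big\rangle_{B_{2r}}\le C\delta\,\big(|a|^{p-2}r+r^{p-1}\big).$$
Here $C$ depends only on $n$ and $p$, so this is a contradiction for small $\delta$. ∎

## 3. The time derivative drops out

Let $u$ be a solution in $Q_2$, and let $\eta\ge0$ be Lipschitz with compact support in $Q_2$. Extend $w=\eta u$ by zero, so that
$$w\in X:=L^p(\mathbb R;W^{1,p}(\mathbb R^n)).$$
Since $\eta^{p-1}$ is Lipschitz and $F,\beta(u)\in L^{p'}(Q_2)$, the formula
$$\mathcal L(\phi)=\iint\Big(F\cdot\nabla(\eta^{p-1}\phi)-\beta(u)\,\phi\,\partial_t(\eta^{p-1})\Big)$$
defines a bounded linear functional on $X$.

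**Lemma 2.**

*(a) Let $\mu>0$ and $v(t)=P_\mu w(t)$. Then $v\in X$ and $\mathcal L(w)=\mathcal L(v)=0$.*

*(b) For almost every $t$, we have $\int|w(t)|^p\,dx\le p'\,\|\mathcal L\|\,\|w\|_X$.*

*Proof.* Write $\phi_h(t,x)=\phi(t+h,x)$ and $J(\phi)=\iint b(w,\phi)$. For $\phi\in C_c^\infty(\mathbb R^{1+n})$, equation (2) with $\varphi=\eta^{p-1}\phi$ says that $\iint\beta(w)\,\partial_t\phi=\mathcal L(\phi)$. Since translation preserves $\iint|\phi|^p$, it follows that
$$J(\phi_h)-J(\phi)=-\iint\beta(w)(\phi_h-\phi)=-\int_0^h\mathcal L(\phi_s)\,ds\qquad(h\in\mathbb R).\tag{9}$$
By density, (9) holds for every $\phi\in X$. The map $s\mapsto\phi_s$ is continuous in $X$. Thus $h\mapsto J(\phi_h)$ is differentiable, with derivative $-\mathcal L(\phi)$ at $h=0$.

(a) The function $v$ is measurable because $P_\mu$ is continuous. Both $v$ and $\nabla v$ are bounded and have bounded support, so $v\in X$. For almost every $t$, the function $v(t+h)\in K_\mu$ is a competitor in the problem defining $v(t)$. Hence $J(v_h)\ge J(v)$ for all $h$. Also $J(w_h)\ge0=J(w)$. In both cases the derivative at $h=0$ must vanish.

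(b) Take $\phi=w1_{\{t<T\}}$ and $h>0$. Since $b\ge0$ and $b(w,0)=|w|^p/p'$,
$$J(\phi)=\frac1{p'}\int_T^\infty\!\!\int|w|^p,\qquad J(\phi_h)\ge\frac1{p'}\int_{T-h}^\infty\!\int|w|^p.$$
So (9) gives $\int_{T-h}^T\int|w|^p\le p'h\,\|\mathcal L\|\,\|w\|_X$. Divide by $h$ and let $h\to0$. ∎

## 4. Proof of Theorem 1

The class of solutions and inequality (3) are invariant under translations, under the scaling $u\mapsto R^{-1}u(R^pt,Rx)$, and under multiplication of $u$ by positive constants. We may therefore assume that $(t_0,x_0)=0$, $R=1$ and
$$\iint_{Q_2}\big(|u|^p+|\nabla u|^p\big)=1.$$
It suffices to find $\sigma=\sigma(n,p,\Lambda)>0$ such that
$$\iint_{Q_1}|\nabla u|^{p+\sigma}\le C\iint_{Q_2}|\nabla u|^p.\tag{10}$$
Then (3) holds with $\varepsilon=\sigma/p$.

Write $Q=Q_{3/2}=I\times B$. Lemma 2(b), applied with a fixed cutoff equal to $1$ on $Q$, gives
$$\int_B|u(t)|^p\,dx\le C\qquad\text{for almost every }t\in I.\tag{11}$$

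### Step 1. The level-set inequality

Let $d$ and $P_\mu$ be those of the ball $B=B_{3/2}$. Fix a Lipschitz function $\zeta:\mathbb R\to[0,1]$ with compact support in $I$ and with $\zeta=1$ on $(-\frac12,\frac12)$. From now on,
$$\eta=\zeta(t)\,d(x),\qquad w=\eta u,\qquad g=\big(\eta|\nabla u|+|u|\big)1_Q.$$
Then $|w|\le g\,d$ and $|\nabla w|\le g$.

Given $\lambda>0$, put $\mu=2\lambda/\delta$, $v(t)=P_\mu w(t)$ and
$$S=Q\cap\big(\{g>\lambda\}\cup\{M(g^q)>2\lambda^q\}\big).$$
By (4) on each time slice and Chebyshev's inequality,
$$|S|\le C\lambda^{-q}\iint_{\{g>\lambda\}}g^q.\tag{12}$$

Lemma 1 shows that $v=w$ almost everywhere in $Q\setminus S$, and both functions vanish outside $Q$. Thus $w-v$, and hence also $\nabla(w-v)$, vanishes almost everywhere outside $S$. The identity $\mathcal L(w-v)=0$ from Lemma 2(a) therefore reads
$$\iint_SF\cdot\nabla(\eta^pu)=\iint_S\Big(F\cdot\nabla(\eta^{p-1}v)+\beta(u)(w-v)\,\partial_t(\eta^{p-1})\Big).$$
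From $|\nabla v|\le\mu$ and $|v|\le\mu d$ we get $|\nabla(\eta^{p-1}v)|\le p\mu\,\eta^{p-1}$. Using (1), we bound the three integrands as follows:
$$\begin{aligned}
F\cdot\nabla(\eta^pu)&\ge\Lambda^{-1}(\eta|\nabla u|)^p-C\,g^{p-1}|u|,\\
|F\cdot\nabla(\eta^{p-1}v)|&\le C\,g^{p-1}\lambda,\\
|\beta(u)(w-v)\,\partial_t(\eta^{p-1})|&\le C\,g^{p-1}(|u|+\lambda).
\end{aligned}$$
Since also $|u|^p\le g^{p-1}|u|$ on $Q$, we conclude that $\iint_Sg^p\le C\iint_Sg^{p-1}(|u|+\lambda)$. Young's inequality gives
$$\iint_Sg^p\le C\iint_S(\lambda^p+|u|^p)\le C\lambda^p|S|+C\iint_{Q\cap\{|u|>\lambda\}}|u|^p.$$
By (12), for every $\lambda>0$,
$$\iint_{\{g>\lambda\}}g^p\le C_1\lambda^{p-q}\iint_{\{g>\lambda\}}g^q+C_1\iint_{Q\cap\{|u|>\lambda\}}|u|^p.\tag{13}$$

### Step 2. Integration over the levels

Let $\bar u(t)=\langle u(t)\rangle_B$. By (11) there is $\lambda_0=\lambda_0(n,p,\Lambda)>0$ such that $|\bar u|\le\lambda_0/2$ almost everywhere in $I$. Put
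$$\sigma=\min\Big\{\frac1n,\ \frac{p-q}{2C_1}\Big\},\qquad g_k=\min\{g,k\}\quad(k>\lambda_0).$$
Multiply (13) by $\sigma\lambda^{\sigma-1}$ and integrate over $\lambda_0<\lambda<k$. Fubini's theorem and the inequality $g^qg_k^{p-q+\sigma}\le g^pg_k^\sigma$ give
$$\iint_{\{g>\lambda_0\}}g^p(g_k^\sigma-\lambda_0^\sigma)\le\frac{C_1\sigma}{p-q}\iint_{\{g>\lambda_0\}}g^pg_k^\sigma+C_1\iint_{Q\cap\{|u|>\lambda_0\}}|u|^{p+\sigma}.$$
The first integral on the right is finite and its coefficient is at most $\frac12$. We absorb it and let $k\to\infty$:
$$\iint_{\{g>\lambda_0\}}g^{p+\sigma}\le C\iint_{\{g>\lambda_0\}}g^p+C\iint_{Q\cap\{|u|>\lambda_0\}}|u|^{p+\sigma}.\tag{14}$$

### Step 3. Conclusion

Because $|\bar u|\le\lambda_0/2$ and $\eta\le\frac32$, we have
$$g\le3|\nabla u|+2|u-\bar u|\ \ \text{on }\{g>\lambda_0\},\qquad|u|\le2|u-\bar u|\ \ \text{on }Q\cap\{|u|>\lambda_0\}.$$
By (6) on each time slice and (11),
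$$\iint_Q\big(|u-\bar u|^p+|u-\bar u|^{p+\sigma}\big)\le C\iint_Q|\nabla u|^p.$$
So the right side of (14) is at most $C\iint_Q|\nabla u|^p$.

Finally, $\eta\ge\frac12$ on $Q_1$, so $|\nabla u|\le2g$ there. Hence
$$\iint_{Q_1}|\nabla u|^{p+\sigma}\le(2\lambda_0)^\sigma\iint_{Q_1}|\nabla u|^p+2^{p+\sigma}\iint_{\{g>\lambda_0\}}g^{p+\sigma}\le C\iint_Q|\nabla u|^p.$$
This proves (10), and Theorem 1 follows. ∎

## 5. Systems and all exponents $p>1$

Now let $1<p<\infty$ and $q=\max\{1,p-1\}$, so that $1\le q<p$. Solutions, test functions and elements of $K_\mu$ take values in $\mathbb R^m$. Products are read as scalar products, matrices carry the Euclidean norm, and constants may also depend on $m$. The definition of $P_\mu$ and inequality (7) are unchanged. The competitor $\min\{v,\kappa\}$ is no longer available, and we replace it by a convex combination.

**Lemma 3.** *Lemma 1 holds in this setting.*

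*Proof.* Put $\omega(\alpha,s)=(\alpha+s)^{p-2}s$ for $\alpha\ge0$ and $s>0$, and $\omega(\alpha,0)=0$. We use the standard inequalities
$$|\beta(a+\xi)-\beta(a)|\le C\,\omega(|a|,|\xi|),\qquad\big(\beta(a+\xi)-\beta(a)\big)\cdot\xi\ge c\,\omega(|a|,|\xi|)\,|\xi|.\tag{15}$$
They follow by integrating $D\beta$ along a segment, since $\int_0^1|a+s\xi|^{p-2}ds\simeq(|a|+|\xi|)^{p-2}$. Moreover, $(\alpha+\tau s)/(\alpha+s)$ lies between $1$ and $\tau$, so
$$\omega(\alpha,\tau s)/\omega(\alpha,s)\ \text{ lies between }\ \tau\ \text{ and }\ \tau^{p-1}.\tag{16}$$

As before, we reduce to $x=0$, $\mu=1$ and (8). Suppose that $v=P_1w$ satisfies $v(0)\ne a$. Then $d(0)>0$, since otherwise $v(0)=0=a$. Put
$$\ell=a\,d/d(0),\qquad f=v-\ell,\qquad N=n+q+2.$$
By (8), $\ell\in K_\delta$, so $f$ is $2$-Lipschitz. Since $\ell(0)=a$, we have $f(0)\neq0$ and
$$|\ell-a|\le\delta\rho,\qquad\omega(|\ell|,\rho)\simeq\omega(|a|,\rho)\qquad\text{on }B_\rho.\tag{17}$$

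*The competitor.* Let $y_0$ be a point of largest norm in the compact set $\{y:|f(y)|\ge|y|/(2N)\}$, and let $r=|y_0|>0$. Then $|f(y)|\le|y|/(2N)$ for $|y|\ge r$. Consequently $|f|\le3\rho$ on $B_\rho$ for every $\rho\ge r$. Define
$$\theta(y)=\min\{1,(r/|y|)^N\},\qquad\psi=\theta f.$$
Then $|\nabla\theta|\,|f|\le\theta/2$ almost everywhere. The map $v-\psi=(1-\theta)v+\theta\ell$ vanishes outside $B$, and
$$|\nabla(v-\psi)|\le(1-\theta)+\delta\theta+\theta/2\le1.$$
So (7) applies and gives
$$\int\big(\beta(v)-\beta(\ell)\big)\cdot\psi\le\int\big(\beta(w)-\beta(\ell)\big)\cdot\psi.\tag{18}$$

*The left side of (18).* The integrand is non-negative. On $B_{r/(8N)}(y_0)\subset B_{2r}$ we have $|f|\simeq r$ and $\theta\simeq1$. By (15)–(17), the left side is at least $c\,r^{n+1}\omega(|a|,r)$.

*The right side of (18).* For $\rho>0$, the function $\tau=|w-\ell|/\rho$ satisfies $\langle\tau^q\rangle_{B_\rho}\le(2\delta)^q$, by (8) and (17). Hence (15)–(17) and Hölder's inequality give
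$$\big\langle|\beta(w)-\beta(\ell)|\big\rangle_{B_\rho}\le C\,\omega(|a|,\rho)\,\big\langle\tau+\tau^{p-1}\big\rangle_{B_\rho}\le C(\delta+\delta^{p-1})\,\omega(|a|,\rho).$$
With $\rho_k=2^kr$, we have
$$|\psi|\le C\sum_{k\ge0}2^{-kN}\rho_k1_{B_{\rho_k}},\qquad\omega(|a|,\rho_k)\le2^{kq}\,\omega(|a|,r).$$
The right side of (18) is therefore at most
$$C(\delta+\delta^{p-1})\,r^{n+1}\omega(|a|,r)\sum_{k\ge0}2^{k(n+1+q-N)}.$$
The sum equals $2$. For small $\delta$ this contradicts the lower bound. ∎

*Proof of Theorem 2.* For $p\ge2$, Sections 3 and 4 apply word for word, with Lemma 3 in place of Lemma 1.

For $1<p<2$, the only additional issue is that $\eta^{p-1}$ need not be Lipschitz. We check Lemma 2 for the two cutoffs used in Section 4.

To obtain (11), take $\eta=\chi^{1/(p-1)}$ with a smooth cutoff $\chi\ge0$. Then both $\eta$ and $\eta^{p-1}$ are Lipschitz, and the proof of Lemma 2(b) is unchanged.

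For $\eta=\zeta d$, choose $\zeta$ in the same way, and replace $X$ by $X_0=L^p(\mathbb R;W_0^{1,p}(B))$. This space contains $w$ and $v$ and is invariant under time translations. For $\phi$ in its dense subspace $C_c^\infty(\mathbb R\times B)$, the function $\eta^{p-1}\phi$ is Lipschitz and admissible in (2). The functional $\mathcal L$ is bounded on $X_0$, because $|\nabla(\eta^{p-1})|\le C/d$ and Hardy's inequality gives
$$\|\phi/d\|_{L^p(B)}\le C\|\nabla\phi\|_{L^p(B)}\qquad\text{for }\phi\in W_0^{1,p}(B).$$
Thus Lemma 2(a) holds with the same proof.

The rest of Section 4 uses only $1\le q<p$ and is unchanged. ∎
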